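\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Regularized Brascamp-Lieb inequalities via Localization]{Regularized Brascamp-Lieb inequalities via Deterministic Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Ammari's theorem that centered Gaussians saturate the forward and reverse Brascamp-Lieb inequalities under log-concavity and log-convexity constraints. Both inequalities come from one iteration: choose the best exponential tilt of the inputs, then multiply each input by a small power of the Gaussian with the same mean and covariance. The iteration is justified by the second derivative test. It uses no optimal transport, heat flow or central limit theorem, and no extremizer is needed. We also deduce a short proof of the description of optimizers for generalized geometric data.
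\end{abstract}

\maketitle

\section{Introduction}

The inequalities of H\"older, Young and Loomis-Whitney belong to one family, the Brascamp-Lieb inequalities, which is now a standard tool in convex geometry and harmonic analysis (see \cite{Ball,BBBCF}). The best constant in each of them is given by a finite-dimensional optimization problem, thanks to the following result.

\begin{theorem}[Lieb \cite{Lieb}]
Given linear surjections $C_i:\mathbb R^n\to\mathbb R^{n_i}$, exponents $p_i>0$ and a positive semi-definite $\Q$, the supremum of
\[
\int_{\mathbb R^n}e^{-\pi\ip{\Q x}{x}}\prod_{i=1}^m f_i(C_ix)^{p_i}\,dx
\]
over probability densities $f_i$ equals its supremum over centered Gaussian densities.
\end{theorem}

One line of later proofs is based on the heat flow \cite{CLL,BCCT,BH} or on its stochastic counterpart \cite{Lehec}. These proofs start from a Gaussian extremizer, which determines the flow. Data without an extremizer need a further argument, either an induction over critical subspaces or a perturbation of the datum.

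A second line is based on optimal transport. It is due to Barthe \cite{Barthe}, who obtained at the same time a reverse inequality extending that of Pr\'ekopa-Leindler.

This note concerns the regularized inequalities, in which each input is more log-convex or more log-concave than a given Gaussian, or both. After special cases in \cite{BCCT,Vald1,Milman}, Ammari \cite[Theorem 2.3]{Ammari} proved Gaussian saturation under these constraints, for the forward and the reverse inequality. His proof follows Barthe and Valdimarsson. It rests on Brenier's theorem, on regularity theory for the Monge-Amp\`ere equation, and on an anisotropic form of Caffarelli's contraction theorem. Related regularized inequalities have been obtained by heat flow \cite{BN}, and by self-convolution and the central limit theorem \cite{MNT}.

We prove Ammari's theorem in full (Theorem \ref{main}) without these tools. In both directions the task is to turn a pointwise inequality between products of functions into an inequality between their integrals. The corresponding inequality between suprema is trivial. We therefore localize the functions until the ratio of integral to supremum is that of a Gaussian. What makes this possible is Lemma \ref{key}: \emph{after an optimal exponential tilt, the Gaussians with the same means and covariances as the functions satisfy the same pointwise inequality}. So we may multiply by a small power of these Gaussians, and to first order this changes each integral by a factor that depends only on the dimension. The constraints enter through two classical covariance bounds.

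Several ingredients are borrowed. Treating the two directions together is the forward-reverse formulation of Liu, Courtade, Cuff and Verd\'u \cite{LCCV}. Multiplying a density repeatedly by a Gaussian factor built from its inverse covariance is the mechanism of Eldan's stochastic localization \cite{Eldan}; we replace his random tilt by an optimal one. Passing to a best Gaussian localization also underlies Ball's inequality \cite{Ball} and the induction on scales of \cite{BBBCF}, which takes Lieb's theorem as an input. The two covariance bounds are those from which Chewi and Pooladian \cite{CP} derive Caffarelli's theorem. The absorption of the kernel and the Lipschitz approximation are as in \cite{BCCT,Ammari}. We have not found Lemma \ref{key}, or the resulting proof of Gaussian saturation, in the literature.

Section \ref{sec:proof} contains the proof of Theorem \ref{main}, and the appendix recalls the proof of the covariance bounds. Section \ref{sec:opt} is a complement, in which we use Lemma \ref{key} to recover the optimizers of generalized geometric data \cite[Theorem 4.8]{Ammari}. We do not revisit the other results of \cite{Ammari}, such as those on finiteness and on the existence of Gaussian extremizers.

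\section{Proof of the Regularized Inequalities}\label{sec:proof}

All spaces are Euclidean and all functions are non-negative. We write $g_A(x)=e^{-\pi\ip{Ax}{x}}$, so that $\int g_A=(\det A)^{-1/2}$ for $A>0$. Fix linear surjections $C_i:H\to H_i$ and exponents $p_i>0$, $1\le i\le m$.

\begin{definition}
A \emph{constraint} is a set of the form $\K=\{B>0: L\le B\le U\}$ with $0<L\le U$, where either bound, or both, may be absent. The class $\F(\K)$ consists of the functions $f$ with $0<\int f<\infty$ such that $f/g_L$ is log-concave, if $L$ is present, and $f/g_U$ is log-convex, if $U$ is present.
\end{definition}

The sets $\K^{-1}=\{B^{-1}:B\in\K\}$ and $s\K$, $s>0$, are again constraints.

\begin{theorem}[Ammari \cite{Ammari}]\label{main}
Let $\Q\ge0$ on $H$, let $\K_i$ be a constraint on $H_i$ with at least one bound, and set
\[
\BL=\sup_{B_i\in\K_i}\Bigl\{\frac{\prod_{i}(\det B_i)^{p_i}}{\det(\Q+\sum_{i}p_iC_i^*B_iC_i)}\Bigr\}^{1/2}\in(0,+\infty].
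\]
If $f_i\in\F(\K_i)$ for all $i$, then
\begin{equation}\label{forward}
\int_H g_\Q(x)\prod_{i=1}^m f_i(C_ix)^{p_i}\,dx\le\BL\,\prod_{i=1}^m\Bigl(\int_{H_i}f_i\Bigr)^{p_i}.
\end{equation}
If $f_i\in\F(\K_i^{-1})$ for all $i$, then
\begin{equation}\label{reverse}
\int_H h\ge\BL^{-1}\prod_{i=1}^m\Bigl(\int_{H_i}f_i\Bigr)^{p_i},\qquad
h(x)=\sup_{y_0+\sum_i p_iC_i^*y_i=x}g_{\Q^{-1}}(y_0)\prod_{i=1}^m f_i(y_i)^{p_i},
\end{equation}
where $y_0\in\Ran\Q$ and $\Q^{-1}$ is the inverse of $\Q$ on its range. In both inequalities, the constant is already optimal for the centered Gaussians of the given classes.
\end{theorem}

The statements of \cite[Theorem 2.3]{Ammari} are the case where every $\K_i$ has exactly one bound, upper or lower, and the case where every $\K_i$ has two. The proof of \eqref{reverse} applies to the lower integral of $h$, so measurability is not an issue.

\subsection{Means and covariances}

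Suppose that $\Lambda_f(b)=\log\int f(x)e^{2\pi\ip{b}{x}}\,dx$ is finite for all $b$. Let $\mu_f$ and $\mathrm{Cov}_f$ be the mean and covariance of the density $f/\int f$, and put $S_f=(2\pi\,\mathrm{Cov}_f)^{-1}$. Thus $g_{S_f}(\cdot-\mu_f)$ is the Gaussian with the same mean and covariance as $f$, and
\begin{equation}\label{taylor}
\Lambda_f(b)=\Lambda_f(0)+2\pi\ip{\mu_f}{b}+\pi\ip{S_f^{-1}b}{b}+o(|b|^2)\qquad(b\to0).
\end{equation}
The next lemma combines the Cram\'er-Rao bound and the Brascamp-Lieb covariance bound \cite{BL}. A proof is included in the appendix.

\begin{lemma}\label{cov}
If $f\in\F(\K)$ and $\Lambda_f$ is finite, then $S_f\in\K$.
\end{lemma}

We call $f\in\F(\K)$ \emph{tame with matrix $A$} if $A\in\K$ and $\log(f/g_A)$ is Lipschitz. For such $f$, the substitution $x\mapsto x+A^{-1}b$ gives
\begin{equation}\label{growth}
\Lambda_f(b)=\pi\ip{A^{-1}b}{b}+O(1+|b|).
\end{equation}
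We also need three estimates that are uniform under tilts.

\begin{lemma}\label{tame}
Let $f=g_Ae^{\phi+\ell}$ on $\mathbb R^n$, where $\phi$ is $\kappa$-Lipschitz, $\ell$ is affine and $A\ge\lambda\,\id$ with $\lambda\ge\lambda_0>0$. Then, with $\delta>0$ and implied constants depending only on $n,\kappa,\lambda_0$,
\begin{itemize}
\item[(i)] $\log\int f=\log\sup f+\log\int g_A+O(\lambda^{-1/2})$;
\item[(ii)] $S_f\ge\delta A$;
\item[(iii)] $\log\int f\,g_{\tau S_f}(\cdot-\mu_f)=\log\int f-\frac n2\log(1+\tau)+O(\tau^2)$ for $0<\tau\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Completing the square, we find a point $a$ such that
\[
f(a+A^{-1/2}z)=f(a)\,e^{-\pi|z|^2+\psi(z)},\qquad|\psi(z)|\le\kappa\lambda^{-1/2}|z|.
\]
This gives (i). In the variable $z$, the normalized density lies between fixed positive multiples of $e^{-2\pi|z|^2}$ and $e^{-\pi|z|^2/2}$. So its covariance is bounded above and below, and its fourth moment is bounded. The upper bound on the covariance is (ii). Moreover, under $f/\int f$, the affine invariant quantity $q=\pi\ip{S_f(x-\mu_f)}{x-\mu_f}$ satisfies $\mathbb Eq=n/2$ and $\mathbb Eq^2=O(1)$. Now (iii) follows from
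$e^{-\tau\mathbb Eq}\le\mathbb Ee^{-\tau q}\le1-\tau\mathbb Eq+\tau^2\mathbb Eq^2$.
\end{proof}

\subsection{Localization}

Consider finitely many spaces $E_k$ with weights $c_k>0$, indexed by a disjoint union $J_+\cup J_-$. Give $X_\pm=\bigoplus_{k\in J_\pm}E_k$ the inner products $\sum_k c_k\ip{x_k}{y_k}$, and fix a linear map $T:X_+\to X_-$. A tuple $f=(f_k)$ of functions on the spaces $E_k$ is \emph{compatible} if
\begin{equation}\label{compatible}
\prod_{k\in J_+}f_k(x_k)^{c_k}\le\prod_{k\in J_-}f_k\bigl((Tx)_k\bigr)^{c_k}\qquad\forall x\in X_+.
\end{equation}
Products of compatible tuples are compatible. We want to bound
\[
R(f)=\sum_{k\in J_+}c_k\log\int f_k-\sum_{k\in J_-}c_k\log\int f_k.
\]
For positive definite $A=(A_k)$, let $A_\pm$ be the corresponding block diagonal operators on $X_\pm$. The tuple $g_A=(g_{A_k})$ is compatible exactly when $T^*A_-T\le A_+$, and
\begin{equation}\label{dual}
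T^*A_-T\le A_+\iff TA_+^{-1}T^*\le A_-^{-1},
\end{equation}
since both conditions say that $\|A_-^{1/2}TA_+^{-1/2}\|\le1$. The same equivalence holds with strict inequalities.

For $b\in X_-$, the \emph{tilt} $f^b$ is obtained by multiplying $f_k$ by $e^{2\pi\ip{(T^*b)_k}{\cdot}}$ if $k\in J_+$, and by $e^{2\pi\ip{b_k}{\cdot}}$ if $k\in J_-$. This multiplies both sides of \eqref{compatible} by $e^{2\pi\ip{b}{Tx}}$, so it preserves compatibility.

\begin{lemma}\label{key}
Suppose that all $\Lambda_{f_k}$ are finite and that $b\mapsto R(f^b)$ is maximal at $b=0$. Write $\mu_k=\mu_{f_k}$, $\mu_\pm=(\mu_k)_{k\in J_\pm}$ and $S_k=S_{f_k}$. Then
\[
T\mu_+=\mu_-\qquad\text{and}\qquad T^*S_-T\le S_+.
\]
Hence the tuple $\bigl(g_{\tau S_k}(\cdot-\mu_k)\bigr)_k$ is compatible for every $\tau>0$.
\end{lemma}

\begin{proof}
By \eqref{taylor},
\[
R(f^b)-R(f)=2\pi\ip{T\mu_+-\mu_-}{b}+\pi\ip{(TS_+^{-1}T^*-S_-^{-1})b}{b}+o(|b|^2).
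\]
The linear term must vanish and the quadratic term must be non-positive. Now use \eqref{dual}.
\end{proof}

\begin{proposition}\label{loc}
Let $\K_k$ be constraints, possibly without bounds. Let $f$ be a compatible tuple such that $f_k\in\F(\K_k)$ is tame with matrix $A_k$, and assume that $T^*A_-T<A_+$. Then
\[
R(f)\le\sup\{R(g_B): B_k\in\K_k,\ g_B\text{ compatible}\}.
\]
\end{proposition}

\begin{proof}
Write $f_k=g_{A_k}e^{\phi_k}$ and $\nu=\frac12\bigl(\sum_{J_+}c_k\dim E_k-\sum_{J_-}c_k\dim E_k\bigr)$. Fix $\tau\in(0,1]$ and set $s_N=(1+\tau)^N$. The constants $\delta,\beta>0$ below do not depend on $N$ or $\tau$.

\smallskip
\noindent\textbf{Step 1 (Iteration):} Starting from $f^{(0)}=f$, we construct compatible tuples $f^{(N)}$ such that
\begin{itemize}
\item[(a)] $f_k^{(N)}=g_{A_k^{(N)}}e^{\phi_k+\ell_k^{(N)}}$, with $\ell_k^{(N)}$ affine and $A_k^{(N)}\ge(1+\delta\tau)^NA_k$;
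\item[(b)] $f_k^{(N)}\in\F(s_N\K_k)$, $A_k^{(N)}\in s_N\K_k$ and $T^*A_-^{(N)}T<A_+^{(N)}$;
\item[(c)] $R(f^{(N)})\ge R(f)-\nu\log s_N-\beta N\tau^2$.
\end{itemize}
Suppose that $f^{(N)}$ is given. By \eqref{growth}, (b) and the strict form of \eqref{dual}, the continuous function $b\mapsto R((f^{(N)})^b)$ is a negative definite quadratic form up to an error $O(1+|b|)$. So it attains its maximum. Replace $f^{(N)}$ by a maximizing tilt, which still satisfies (a), (b) and (c). With $\mu_k$ and $S_k$ computed for this tuple, put
\[
f_k^{(N+1)}=f_k^{(N)}\,g_{\tau S_k}(\cdot-\mu_k),\qquad A_k^{(N+1)}=A_k^{(N)}+\tau S_k.
\]
By Lemma \ref{key}, the new tuple is compatible and the strict inequality in (b) persists. By Lemma \ref{cov}, $\tau S_k\in\tau s_N\K_k$. This gives the rest of (b), because the bounds in the constraints add and $s_N+\tau s_N=s_{N+1}$. Finally, (a) and (c) follow from parts (ii) and (iii) of Lemma \ref{tame}. The constants there are the same at every stage, since $\phi_k$ never changes and $A_k^{(N)}\ge A_k$.

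\smallskip
\noindent\textbf{Step 2 (Comparing suprema):} Taking suprema in \eqref{compatible} gives
\[
\prod_{k\in J_+}\bigl(\sup f_k^{(N)}\bigr)^{c_k}\le\prod_{k\in J_-}\bigl(\sup f_k^{(N)}\bigr)^{c_k}.
\]
Hence Lemma \ref{tame}(i) and (a) yield $R(f^{(N)})\le R(g_{A^{(N)}})+\beta(1+\delta\tau)^{-N/2}$. Let $B=A^{(N)}/s_N$. By (b), $B_k\in\K_k$ and $g_B$ is compatible. Since $R(g_{A^{(N)}})=R(g_B)-\nu\log s_N$, we obtain from (c) that
\[
R(f)\le R(g_B)+\beta N\tau^2+\beta(1+\delta\tau)^{-N/2}.
\]
Take $\tau=N^{-2/3}$ and let $N\to\infty$.
\end{proof}

\subsection{The two inequalities}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1 (Absorbing the kernel):} If $\Q\ne0$, add an index $0$, with $H_0=\Ran\Q$, $C_0$ the orthogonal projection, $p_0=1$ and $\K_0=\{\Q|_{H_0}\}$. Use the input $g_\Q$ on $H_0$ in \eqref{forward}, and $g_{\Q^{-1}}$ in \eqref{reverse}. The enlarged datum with zero kernel has constant $\det(\Q|_{H_0})^{1/2}\,\BL$, and the extra factor cancels against the integral of the new input. So we may assume that $\Q=0$.

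Give $X=\bigoplus_iH_i$ the weights $p_i$, and let $Cx=(C_ix)_i$. Then $C^*y=\sum_ip_iC_i^*y_i$, and $C^*BC=\sum_ip_iC_i^*B_iC_i$ for block diagonal $B$. If $C$ is not injective, all Gaussian inputs give an infinite integral in \eqref{forward} and a zero integral in \eqref{reverse}, and there is nothing to prove. So we assume that $C$ is injective.

\smallskip
\noindent\textbf{Step 2 (Tame inputs):} Let $A_i\in\K_i$, let $\phi_i$ be Lipschitz, and put $M=C^*AC>0$. Fix $0<\varepsilon<1$.

For \eqref{forward}, let $f_i=g_{A_i}e^{\phi_i}\in\F(\K_i)$. Then $F=\prod_i(f_i\circ C_i)^{p_i}$ is tame with matrix $M$. Apply Proposition \ref{loc} with $T=C:H\to X$, where $H$ carries the weight $1$, no constraint, and the function $Fg_{\varepsilon M}$. A compatible Gaussian tuple has matrices $B_i\in\K_i$ and $B_+\ge C^*BC$, so it satisfies
\[
e^R=(\det B_+)^{-1/2}\prod_i(\det B_i)^{p_i/2}\le\BL.
\]
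Letting $\varepsilon\to0$ gives \eqref{forward}.

For \eqref{reverse}, let $f_i=g_{A_i^{-1}}e^{\phi_i}\in\F(\K_i^{-1})$ and $\phi(y)=\sum_ip_i\phi_i(y_i)$. The solutions of $C^*y=x$ are $y=ACM^{-1}x+z$ with $z\in\ker C^*$, and they satisfy $\ip{A^{-1}y}{y}=\ip{M^{-1}x}{x}+\ip{A^{-1}z}{z}$. Therefore $CM^{-1}C^*\le A^{-1}$ and
\[
h(x)=g_{M^{-1}}(x)\exp\sup_{z\in\ker C^*}\bigl\{\phi(ACM^{-1}x+z)-\pi\ip{A^{-1}z}{z}\bigr\}.
\]
The supremum is finite and Lipschitz in $x$, so $h$ is tame with matrix $M^{-1}$. Apply Proposition \ref{loc} with $T=C^*:X\to H$, where $H$ now carries the function $h/g_{\varepsilon M^{-1}}$. By \eqref{dual}, a compatible Gaussian tuple has matrices $B_i^{-1}\in\K_i^{-1}$ and $B_-\le(C^*BC)^{-1}$, so it satisfies
\[
e^R=(\det B_-)^{1/2}\prod_i(\det B_i)^{p_i/2}\le\BL.
\]
Letting $\varepsilon\to0$ gives \eqref{reverse}.

When all $\phi_i$ vanish, $F=g_M$ and $h=g_{M^{-1}}$. This proves that the constants are optimal for centered Gaussians.

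\smallskip
\noindent\textbf{Step 3 (Monotone approximation):} For a proper, lower semi-continuous convex function $u$, set
\[
u_r(x)=\inf_z\{u(x-z)+r|z|\}.
\]
For large $r$ this function is finite, convex and $r$-Lipschitz, and $u_r\uparrow u$ as $r\to\infty$. Let $f\in\F(\K)$.
\begin{itemize}
\item[(i)] If $\K$ has only an upper bound, then $f=g_Ue^u$ with $u$ convex. Here $u$ is finite, because a log-convex function that vanishes somewhere vanishes everywhere. The functions $g_Ue^{u_r}\in\F(\K)$ are tame and increase to $f$.
\item[(ii)] If $\K$ has only a lower bound, then $f$ is almost everywhere the increasing limit of the upper semi-continuous functions $f\mathbf 1_\Omega\in\F(\K)$, where the compact convex sets $\Omega$ exhaust the interior of $\{f>0\}$. If $\K$ has two bounds, then $f$ is already continuous.
\item[(iii)] If $\K$ has a lower bound and $f=g_Le^{-u}$ is upper semi-continuous, then the functions $g_Le^{-u_r}$ decrease to $f$. They are tame members of $\F(\K)$. Indeed, if $U$ is present, then $u_r(x)-\pi\ip{(U-L)x}{x}$ is an infimum of concave functions of $x$.
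\end{itemize}
Both inequalities pass to almost everywhere increasing limits of the inputs, by monotone convergence and because $h$ increases with the inputs. By (i), (ii) and (iii), we may thus assume that each $f_i$ is everywhere the limit of a non-increasing sequence of tame inputs $f_{i,r}$. Then \eqref{forward} follows by dominated convergence.

So does \eqref{reverse}, once we know that the corresponding functions $h_r$ decrease to $h$. Let $0<t<\inf_rh_r(x)$. The sets $\{y:C^*y=x,\ \prod_if_{i,r}(y_i)^{p_i}\ge t\}$ are non-empty, compact and nested. A point of their intersection shows that $h(x)\ge t$, as required.
\end{proof}

\section{Optimizers for Generalized Geometric Data}\label{sec:opt}

In this section $\Q=0$ and $\K_i=\{0<B\le Q_i\}$. Put $P_i=C_i^*C_i$ and $D_i=\id-C_iC_i^*$. Following \cite{Ammari}, the datum is called \emph{generalized geometric} if
\[
\sum_ip_iP_i=\id,\qquad D_i\ge0,\qquad Q_i\ge\id,\qquad D_iQ_i=D_i.
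\]
Call a subspace of $H$ \emph{invariant} if every $P_i$ preserves it. Let $H_{\rm dep}$ be the largest invariant subspace of $\bigcap_i\ker(P_i-P_i^2)$, and let $V_0=H_{\rm dep}^\perp$. Let $V_1,\dots,V_{k_0}$ be the independent subspaces, that is, the non-zero spaces $\bigcap_i\ker(P_i-\sigma_i\,\id)$ with $\sigma\in\{0,1\}^m$.

A \emph{splitting} is a completion of this list to an orthogonal decomposition $H=V_0\oplus\dots\oplus V_{k_1}$ into invariant subspaces. It induces orthogonal decompositions $H_i=\bigoplus_kC_iV_k$, and we write $x_k$, $y_k$ for the components of $x\in H$, $y\in H_i$. For $k\ge1$ the $P_i$ are projections on $V_k$, so taking traces shows that $V_k$ is critical: $\dim V_k=\sum_ip_i\dim C_iV_k$.

\begin{theorem}[Ammari \cite{Ammari}]
For a generalized geometric datum, $\BL=1$. Inputs $f_i\in\F(\K_i)$ give equality in \eqref{forward} if and only if, for some splitting,
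\begin{equation}\label{form}
f_i(y)=\theta_i\prod_{\substack{1\le k\le k_0\\ C_iV_k\ne\{0\}}}w_k(C_i^*y_k)\prod_{k=0\text{ or }k>k_0}e^{-\pi d_k|y_k-C_ia_k|^2}\quad\text{a.e.},
\end{equation}
where $a\in H$, $\theta_i,d_k>0$, $d_0=1$, and $w_k$ is a probability density on $V_k$.
\end{theorem}

We obtain the gradient identity of \cite{Vald2,Ammari} from Ball's convolution argument \cite{Ball} and Lemma \ref{key}. We then use the third derivative argument of Li and Huang \cite[Lemma 2.3]{LH}.

\begin{proof}
\textbf{Step 1 (The constant):} Let $B_i\in\K_i$. Since $C$ is an isometry, Jensen's inequality applied to each eigenvector of $C^*BC$ gives
\[
\log\det(C^*BC)\ge\Tr\bigl(C^*(\log B)C\bigr)=\sum_ip_i\log\det B_i-\sum_ip_i\Tr(D_i\log B_i).
\]
For a unit vector $v\in\Ran D_i$ we have $\ip{(\log B_i)v}{v}\le\log\ip{B_iv}{v}\le\log\ip{Q_iv}{v}=0$. So $\Tr(D_i\log B_i)\le0$, and $\BL=1$, attained at $B_i=\id$. By scaling, the constraints $s\K_i$ have constant $s^\alpha$, where
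\[
2\alpha=\sum_ip_i\dim H_i-\dim H=\sum_ip_i\Tr D_i.
\]
Put $F=\prod_i(f_i\circ C_i)^{p_i}$. For the inputs \eqref{form}, $F(x)=\prod\theta_i^{p_i}\prod w_k(x_k)\prod e^{-\pi d_k|x_k-a_k|^2}$. Equality in \eqref{forward} then follows from criticality and $d_0=1$.

\smallskip
\noindent\textbf{Step 2 (Localizing an optimizer):} Conversely, suppose that equality holds. Write $\gamma_s=g_{s\,\id}$. Theorem \ref{main}, applied to $f_i\gamma_s(\cdot-C_ix)\in\F((1+s)\K_i)$, gives
\begin{equation}\label{ball}
F*\gamma_s(x)\le(1+s)^\alpha\prod_i(f_i*\gamma_s)(C_ix)^{p_i}\qquad\forall s>0,\ x\in H.
\end{equation}
Let $u=\log(F*\gamma_1)$ and $G=-\nabla^2u/\pi$. If $\mu$ and $S$ are computed for $F\gamma_1(\cdot-x)$, then differentiation under the integral gives
\[
\nabla u=2\pi(\mu-x),\qquad G=2(\id-S^{-1}),\qquad
\partial_s\log(F*\gamma_s)\big|_{s=1}=\frac{\Tr G}4-\frac{\dim H}2-\frac{|\nabla u|^2}{4\pi}.
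\]
Define $u_i$ and $G_i$ from $f_i$ in the same way. By Lemma \ref{cov}, $G_i\le2(\id-(Q_i+\id)^{-1})\le Q_i$, so $f_i*\gamma_1\in\F(\frac12\K_i)$. By Theorem \ref{main}, at $s=1$ the right-hand side of \eqref{ball} has integral at most $\prod_i(\int f_i)^{p_i}=\int F$. This is the integral of the left-hand side. By continuity, \eqref{ball} is an equality at $s=1$ for every $x$.

The inputs $f_i\gamma_1(\cdot-C_ix)$ are therefore optimal for the constraints $2\K_i$, and in particular among their tilts. Lemma \ref{key} with $T=C$ gives the first identity below, and differentiation gives the second:
\begin{equation}\label{gradient}
\nabla u_i(C_ix)=C_i\nabla u(x),\qquad G_i(C_ix)\,C_i=C_iG(x).
\end{equation}
From now on $G_i$ is evaluated at $C_ix$. The logarithms of the two sides of \eqref{ball} have the same $s$-derivative at $s=1$. The gradient terms cancel by \eqref{gradient}, which leaves $\sum_ip_i\Tr G_i-\Tr G=2\alpha$. Since $G=\sum_ip_iC_i^*G_iC_i$, this reads $\sum_ip_i\Tr(D_i(Q_i-G_i))=0$. Both factors in each trace are positive semi-definite, so $D_iG_i=D_iQ_i=D_i$.

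\smallskip
\noindent\textbf{Step 3 (The splitting):} By \eqref{gradient}, $P_iG=C_i^*G_iC_i$ is symmetric, so $G$ commutes with every $P_i$. Also,
\[
(P_i-P_i^2)(G-\id)=C_i^*D_i(G_i-\id)C_i=0.
\]
Hence $\Ran(G-\id)\subset H_{\rm dep}$. Thus $G=\id$ on $V_0$, and $G$ preserves $V_1,\dots,V_{k_0}$.

The trilinear form $\Theta=\nabla^3u(x)$ is symmetric, and the commutation relation lets us move $P_i$ from any of its slots to any other. Therefore
\[
\Theta(P_iP_j\xi,\eta,\zeta)=\Theta(\xi,P_i\eta,P_j\zeta)=\Theta(P_jP_i\xi,\eta,\zeta).
\]
So the $P_i$ commute on the range of each derivative $\partial_\zeta G(x)$. This range is an invariant subspace of $H_{\rm dep}$, and simultaneous diagonalization shows that it lies in $V_1\oplus\dots\oplus V_{k_0}$. Consequently $G$ is constant on $(V_0\oplus\dots\oplus V_{k_0})^\perp$. Its eigenspaces there complete a splitting, for which $u(x)=\sum_kv_k(x_k)$. For $k=0$ and $k>k_0$, integrability of $e^u$ gives $v_k=-\frac\pi2\rho_k|x_k-a_k|^2+\text{const}$, with $\rho_k>0$ and $\rho_0=1$.

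\smallskip
\noindent\textbf{Step 4 (Removing the convolution):} By \eqref{gradient}, $f_i*\gamma_1$ is a constant times a product over the non-zero blocks $C_iV_k$. The factors are $e^{v_k(C_i^*y_k)}$ for $1\le k\le k_0$, and $e^{-\frac\pi2\rho_k|y_k-C_ia_k|^2}$ otherwise. Convolution with $\gamma_1$ is injective on $L^1$ and commutes with marginals and tensor products. So $f_i/\int f_i$ is the product of its marginals. For $1\le k\le k_0$, the marginal is determined by $v_k$ through the isometry $C_i^*:C_iV_k\to V_k$, so it does not depend on $i$. On the other blocks, its Fourier transform is $e^{-\pi(2/\rho_k-1)|\xi|^2}$ times that of the point mass at $C_ia_k$. It must vanish at infinity, so $d_k=(2/\rho_k-1)^{-1}$ is finite and positive, with $d_0=1$. This is \eqref{form}.
\end{proof}

\appendix

\section{The Covariance Bounds}

The first half of the following argument goes back to Maurey \cite{Maurey} and Bobkov-Ledoux \cite{BoL}. It uses the Pr\'ekopa-Leindler inequality: if $\sqrt{f_1(x+z)f_2(x-z)}\le f_0(x)$ for all $x,z$, then $\sqrt{\int f_1\int f_2}\le\int f_0$.

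\begin{proof}[Proof of Lemma \ref{cov}]
Write $f_b=fe^{2\pi\ip{b}{\cdot}}$. If $f/g_L$ is log-concave, then
\[
\sqrt{f_b(x+z)f_{-b}(x-z)}\le f(x)\,e^{2\pi\ip{b}{z}-\pi\ip{Lz}{z}}\le f(x)\,e^{\pi\ip{L^{-1}b}{b}}.
\]
Pr\'ekopa-Leindler gives $\frac12(\Lambda_f(b)+\Lambda_f(-b))\le\Lambda_f(0)+\pi\ip{L^{-1}b}{b}$, so $S_f\ge L$ by \eqref{taylor}.

If $f/g_U$ is log-convex, the first inequality of the display is reversed, with $U$ in place of $L$. Take $z=U^{-1}b$, integrate in $x$ and apply Cauchy-Schwarz. This gives $\frac12(\Lambda_f(b)+\Lambda_f(-b))\ge\Lambda_f(0)+\pi\ip{U^{-1}b}{b}$, so $S_f\le U$.
\end{proof}

\begin{remark}
For Theorem \ref{main}, even Pr\'ekopa-Leindler need not be assumed, because it is only used for tame functions. When the constraints have no bounds, Lemma \ref{cov} is empty, and Proposition \ref{loc} and Step 2 of the proof of Theorem \ref{main} apply unchanged. Take $m=2$, $C_1=C_2=\id$ and $p_1=p_2=\frac12$. Then $\BL=1$ by concavity of $\log\det$, and \eqref{reverse} is the required inequality.
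\end{remark}

\end{document}
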